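\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}{Example}[subsection]
\def\Proof{\par\noindent{\bf Proof: }}
\def\Done{\hfill\rule{0.5em}{0.5em}\par\medskip}

\newcommand{\ld}{\backslash}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\FL}{\mathbf{FL}}
\newcommand{\InFL}{\mathbf{InFL}}
\newcommand{\CyFL}{\mathbf{CyInFL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wrd}[1]{\langle #1\rangle}
\newcommand{\der}{\mathrel{\lhd}}
\newcommand{\ax}[1]{\mathsf{#1}}

\title{On Interpolation without Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Residuated lattices are the algebraic models of the full Lambek calculus $\FL$.
This logic is known to have Craig interpolation. We prove that it does not have
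deductive interpolation. By a case analysis resembling one that Arthan and Oliva used
for identities in hoops, we find a condition that holds throughout any variety
with deductive interpolation, and we refute it in an algebra with seven
elements. We show that a basic substructural logic has deductive interpolation
iff it proves exchange, that integral residuated lattices lack the amalgamation
property, and that lattice-ordered groups lack deductive interpolation. We also
refute Beth definability for $\FL$. Finally, with the help of a double negation
translation, we show that either lattice connective on its own destroys
deductive interpolation, while the fragment with neither has both deductive
interpolation and amalgamation.
\end{abstract}

\section{Introduction}

Residuated lattices model the full Lambek calculus $\FL$, which is what remains
of intuitionistic logic when exchange, weakening and contraction are dropped.
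In such a logic one may ask for an interpolant for a provable implication
(Craig interpolation) or for a derivation from hypotheses (deductive
interpolation). Craig interpolation for $\FL$ follows from cut elimination, and
in the presence of exchange it implies deductive interpolation
\cite{GO,GJKO}. Whether $\FL$ itself has deductive interpolation is a
long-standing question which, as far as we know, has remained open. We answer
it in the negative. With weakening, the counterexample is particularly short:
the entailment
\[
b \vee p,\quad c \vee q,\quad bc \ld 0 \quad\vdash\quad z \ld (pz \vee zq)
\]
is valid, but has no interpolant in the variables $p$ and $q$.

Section~\ref{sec:background} introduces the logics, the algebras and some
standard constructions. Section~\ref{sec:semantics} recalls how interpolation
is expressed algebraically and how it is related to amalgamation. These two
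sections are expository.

The closest earlier result is the theorem of Jipsen and Santschi \cite{JS} that
residuated lattices lack the amalgamation property. Without exchange, this does
not decide the question of interpolation. Our argument in Section~\ref{sec:method}
resembles the method of Arthan and Oliva \cite{AO}, who prove identities in hoops by
case analysis in the subdirectly irreducible quotients of the subalgebra
generated by the variables. Our case analysis concerns the shared variables of an
entailment only. Deductive interpolation would make the outcome valid for a
further element that does not commute with the others, and small examples show
that it is not. This settles deductive interpolation and amalgamation for all
the basic substructural logics and their involutive versions. It also applies
to lattice-ordered groups and their relatives. Two variations deal with
semilinear varieties and with Beth definability.

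In Section~\ref{sec:fragments} we find the connectives that are responsible. A
double negation translation replaces the disjunctions in the counterexample by
conjunctions, so either lattice connective is enough. When both are absent, we
construct amalgams, and deductive interpolation follows.

\section{Background}\label{sec:background}

Our arguments are algebraic, but the questions come from logic, so we describe
the logics first. The monographs \cite{GJKO,MPT} are general references.

\subsection{The Basic Logics}

Formulas are built from variables and the constants $1$ and $0$ by a product
$\cdot$, two implications $\ld$ and $/$, and the lattice connectives $\wedge$
and $\vee$. The product is written as juxtaposition and binds most tightly. We
write $\Gamma \vdash_{\FL} \varphi$ if the sequent $\Rightarrow \varphi$ can be
derived in the full Lambek calculus, with cut, from the sequents
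$\Rightarrow \gamma$ for $\gamma \in \Gamma$. Our notation is dual to that of
\cite{AO}: here $1$ is the unit of the product and stronger statements are
lower in the order.

\begin{figure}[ht]
\[
\begin{array}{|c|l|l|}\hline
 & \mbox{Axiom schema} & \mbox{Algebraic law}\\ \hline
(\ax{e}) & \varphi\psi \ld \psi\varphi & xy = yx\\ \hline
(\ax{c}) & \varphi \ld \varphi\varphi & x \le x^2\\ \hline
(\ax{i}) & \varphi \ld 1 & x \le 1\\ \hline
(\ax{o}) & 0 \ld \varphi & 0 \le x\\ \hline
(\ax{inv}) & (0/(\varphi \ld 0)) \ld \varphi,\quad
             ((0/\varphi) \ld 0) \ld \varphi
           & 0/(x \ld 0) = x = (0/x) \ld 0\\ \hline
(\ax{cyc}) & (\varphi \ld 0) \ld (0/\varphi),\quad
             (0/\varphi) \ld (\varphi \ld 0)
           & x \ld 0 = 0/x\\ \hline
\end{array}
\]
\caption{Axiom schemata and the corresponding laws}\label{fig:axioms}
\end{figure}

The first four schemata of Figure~\ref{fig:axioms} are exchange, contraction,
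and left and right weakening. For $S \subseteq \{\ax e,\ax c,\ax i,\ax o\}$, the
{\em basic logic} $\FL_S$ is $\FL$ extended by the schemata in $S$. Adding
$(\ax{inv})$ gives $\InFL_S$, and adding $(\ax{cyc})$ as well gives $\CyFL_S$.
We omit $S$ when it is empty.

\subsection{Residuated Monoids and Residuated Lattices}

\begin{Definition}
A {\em residuated monoid} is a monoid with a partial order and two binary
operations $\ld$ and $/$ such that
\[
xy \le z \quad\mbox{iff}\quad y \le x \ld z \quad\mbox{iff}\quad x \le z/y.
\]
A {\em residuated lattice} is a residuated monoid whose order is a lattice,
with $\wedge$ and $\vee$ included in the signature. An {\em FL-algebra} is a
residuated lattice with an arbitrary distinguished element $0$.
\end{Definition}

The product is monotone and distributes over any joins that exist. Conversely,
a monoid on a finite lattice is residuated if the product distributes over
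binary joins and the least element is a zero for the product. An algebra is
{\em integral} if it satisfies $x \le 1$. Up to notation, the pocrims of
\cite{AO} are the commutative integral residuated monoids. An integral
residuated monoid with meets given by $x \wedge y = x(x \ld y) = (y/x)x$ is a
{\em pseudo-hoop}, and the hoops are the commutative pseudo-hoops. The universe
of $\alg P$ is written $P$.

If $\alg P$ is an integral residuated lattice, the {\em ordinal sum}
$\alg 2 \oplus \alg P$ is the FL-algebra obtained by adjoining a new least
element $0$ which is a zero for the product. The operations on $P$ are
unchanged, and $x \ld 0 = 0/x = 0$ for $x \in P$. Hence
$\alg 2 \oplus \alg Q$ is a subalgebra of $\alg 2 \oplus \alg P$ whenever
$\alg Q$ is a subalgebra of $\alg P$.

We also need a way of adding an involution. The following construction goes
back to Meyer; see Galatos and Raftery \cite{GR}. Given a residuated lattice
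$\alg P$, let $P' = \{x' \mid x \in P\}$ be a disjoint copy of $P$ with the
opposite order. Order the set $P^\sharp = \{\bot\} \cup P \cup P' \cup \{\top\}$
so that $\bot < x < y' < \top$ for all $x, y \in P$. Put $0 = 1'$, let $\bot$
be a zero, let $s\top = \top s = \top$ for $s \ne \bot$, and for $x, y \in P$
put
\[
x\,y' = (y/x)', \qquad y'\,x = (x \ld y)', \qquad x'\,y' = \top .
\]

\begin{Lemma}\label{lma:reflection}
$\alg P^\sharp$ is an FL-algebra satisfying $(\ax{inv})$ and $(\ax{cyc})$, and
its residuated lattice operations extend those of $\alg P$. It satisfies
$(\ax e)$ or $(\ax c)$ if $\alg P$ does. If $\alg Q$ is a subalgebra of
$\alg P$, then $\alg Q^\sharp$ is a subalgebra of $\alg P^\sharp$.
\end{Lemma}
\Proof
Consider a product of three elements. Under either bracketing it is $\bot$ if
a factor is $\bot$, and otherwise it is $\top$ if a factor is $\top$ or two
factors lie in $P'$. In the remaining cases associativity follows from that of
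$\alg P$ and the laws $(z/y)/x = z/xy$, $y \ld (x \ld z) = xy \ld z$ and
$y \ld (z/x) = (y \ld z)/x$. Extend $(\cdot)'$ to an order-reversing involution
of $P^\sharp$. By inspection, $st \le 0$ iff $s \le t'$, and so $st \le 0$ iff
$ts \le 0$. Hence $st \le r$ iff $str' \le 0$, and this is equivalent both to
$s \le (tr')'$ and to $t \le (r's)'$. So the residuals exist and are given by
$r/t = (tr')'$ and $s \ld r = (r's)'$. They extend those of $\alg P$, and
$0/t = t' = t \ld 0$. The other claims are immediate from the definitions.
\Done

\section{Algebraic Semantics}\label{sec:semantics}

In this section we restate deductive interpolation as a property of classes of
algebras, and record one tool for refuting it and one for proving it.

\subsection{Consequence}

Let $\cK$ be a class of residuated monoids, possibly with some of $\wedge$,
$\vee$ and $0$ in the signature. If $\Sigma$ is a set of inequalities between
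terms and $\varepsilon$ is an inequality, we write
$\Sigma \models_{\cK} \varepsilon$ if every assignment in a member of $\cK$
that satisfies $\Sigma$ also satisfies $\varepsilon$. Embeddings are required
to reflect the order. A {\em quasivariety} is a class defined by implications
from finitely many inequalities to an inequality. Until
Section~\ref{sec:fragments}, a {\em variety} is a variety of residuated
lattices or of FL-algebras. When we say that a class contains an algebra with a
larger signature, we mean that it contains the appropriate reduct.

By the algebraization theorem of Galatos and Ono \cite{GO}, if $\alg L$ is one
of our logics and $\cV$ is the variety of FL-algebras defined by the
corresponding laws, then
\[
\Gamma \vdash_{\alg L} \varphi \quad\mbox{iff}\quad
\{1 \le \gamma \mid \gamma \in \Gamma\} \models_{\cV} 1 \le \varphi .
\]
Conversely, $s \le t$ is equivalent to $1 \le s \ld t$. Neither translation
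changes the variables that occur, so we may work with inequalities throughout.

\subsection{Interpolation and Amalgamation}

\begin{Definition}
$\cK$ has {\em deductive interpolation} if, whenever
$\Sigma \models_{\cK} \varepsilon$, there is a set $\Delta$ of inequalities, in
the variables shared by $\Sigma$ and $\varepsilon$, such that
$\Sigma \models_{\cK} \delta$ for each $\delta \in \Delta$ and
$\Delta \models_{\cK} \varepsilon$. $\cK$ has {\em amalgamation} if, for any
embeddings $f_i : \alg A \to \alg B_i$ $(i = 1, 2)$ between members of $\cK$,
there are $\alg D \in \cK$ and embeddings $h_i : \alg B_i \to \alg D$ with
$h_1 f_1 = h_2 f_2$.
\end{Definition}

\begin{Lemma}\label{lma:transfer}
Let $\cK$ have deductive interpolation, let $\Sigma \models_{\cK} \varepsilon$,
and let $\alg B, \alg C \in \cK$ have a common subalgebra $\alg A$. Take
assignments in $\alg B$ and in $\alg C$ that give each shared variable the same
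value, lying in $A$. If the first satisfies $\Sigma$, then the second satisfies
$\varepsilon$.
\end{Lemma}
\Proof
An interpolant $\Delta$ is satisfied in $\alg B$, hence in $\alg A$, hence in
$\alg C$.
\Done

The next lemma is well known; see \cite{Pigozzi,MMT}.

\begin{Lemma}\label{lma:ap}
A quasivariety $\cK$ with amalgamation has deductive interpolation.
\end{Lemma}
\Proof
Let $\Sigma \models_{\cK} \varepsilon$, let $X$ and $Z$ be the sets of
variables of $\Sigma$ and $\varepsilon$, and let $\Delta$ be the set of all
consequences of $\Sigma$ in the variables $X \cap Z$. Let $\alg A$, $\alg B$
and $\alg C$ be the members of $\cK$ with the presentations
$(X \cap Z \mid \Delta)$, $(X \mid \Sigma)$ and $(Z \mid \Delta)$. The natural
map $\alg A \to \alg B$ is an embedding by the choice of $\Delta$. The natural
map $\alg A \to \alg C$ is an embedding because it has a left inverse, sending
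the other generators to $1$. In an amalgam the images of the generators satisfy
$\Sigma$ and therefore $\varepsilon$. So the generators of $\alg C$ satisfy
$\varepsilon$, which means that $\Delta \models_{\cK} \varepsilon$.
\Done

\section{Inequalities over Commutative Subalgebras}\label{sec:method}

For those of our logics that prove exchange, the situation is known. Maehara's
method, applied to a cut-free calculus, gives Craig interpolation. The local
deduction theorem then gives deductive interpolation, and the congruence
extension property gives amalgamation. See \cite{OK}, \cite[Chapter~5]{GJKO}
and \cite{KO}. Without exchange, neither the local deduction theorem nor the
congruence extension property is available.

On the negative side, Pierce \cite{Pierce} refuted amalgamation for
lattice-ordered groups. Jipsen and Santschi \cite{JS} refuted it for residuated
lattices and for several related varieties, including the involutive ones and
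the integral distributive ones. As far as we know, the variety of all integral
residuated lattices was left open. A failure of amalgamation need not produce a
failure of interpolation: monoids lack amalgamation but have deductive
interpolation for equations. By Lemma~\ref{lma:transfer}, what we need is an
obstruction in which one of the two extensions is described by the failure of a
single inequality, with no hypotheses on its new elements.

\subsection{A necessary condition}

To prove an identity in hoops, Arthan and Oliva \cite[Section~4.2]{AO} pass to
the subalgebra generated by the variables and embed it in a product of
subdirectly irreducible quotients. Each quotient is an ordinal sum, by a
theorem of Blok and Ferreirim \cite{BF}, and the proof divides into cases
according to the positions of the generators. We need only a coarse division
into cases, which is available in every commutative residuated lattice. It is
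standard (see \cite{GJKO}), but the proof is short.

\begin{Lemma}\label{lma:si}
If $p \vee q = 1$ in a subdirectly irreducible commutative residuated lattice
or FL-algebra, then $p = 1$ or $q = 1$.
\end{Lemma}
\Proof
For $a \le 1$, let $s \mathrel{\theta_a} t$ mean that $a^n s \le t$ and
$a^n t \le s$ for some $n$. By commutativity $\theta_a$ is a congruence, and it
identifies $a$ with $1$. For each $n$ we have
$1 = (p \vee q)^{2n} \le p^n \vee q^n$. So if $(s,t)$ lies in both $\theta_p$
and $\theta_q$, then $s \le p^n s \vee q^n s \le t$ for large $n$, and likewise
$t \le s$. Thus $\theta_p \cap \theta_q$ is the identity relation. By subdirect
irreducibility, so is $\theta_p$ or $\theta_q$.
\Done

The outcome of this case analysis can be recorded in two new elements $b$ and
$c$. Let $\Sigma_0$ be the following set of inequalities:
\[
b \le 1, \qquad 1 \le b \vee p, \qquad 1 \le c \vee q, \qquad byc \le w.
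\]

\begin{Lemma}\label{lma:witness}
Let $\alg A$ be a commutative residuated lattice or FL-algebra, and let
$p, q, w, y \in A$ with $p \vee q = 1$. Then $\alg A$ embeds in a product
$\alg B$ of quotients of $\alg A$ that has elements $b$ and $c$ satisfying
$\Sigma_0$.
\end{Lemma}
\Proof
By Birkhoff's theorem, $\alg A$ embeds in a product $\alg B$ of subdirectly
irreducible quotients. We may choose $b$ and $c$ separately in each factor, and
Lemma~\ref{lma:si} leaves two cases.\\
Case {\em(i)}: $p = 1$. Take $b = 1 \wedge (w/y)$ and $c = 1$.\\
Case {\em(ii)}: $q = 1$. Take $b = 1$ and $c = y \ld w$.
\Done

Once $b$ and $c$ exist, they constrain every element below $y$, whether or not
it commutes with them.

\begin{Lemma}\label{lma:entail}
In a residuated monoid with binary joins, if $\Sigma_0$ holds and $z \le y$,
then $z \le w \vee pz \vee zq$.
\end{Lemma}
\Proof
We have $z \le (b \vee p)z = bz \vee pz$ and
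\[
bz \le bz(c \vee q) = bzc \vee bzq \le byc \vee zq \le w \vee zq .
\]
The two inequalities together give the claim.
\Done

\begin{Theorem}\label{thm:criterion}
Let $\cV$ be a variety with deductive interpolation or with amalgamation. Let
$\alg A$ be a commutative subalgebra of $\alg C \in \cV$, and let
$p, q, w, y \in A$ with $p \vee q = 1$. Then every $z \in C$ with $z \le y$
satisfies
\begin{equation}
z \le w \vee pz \vee zq. \tag{$*$}
\end{equation}
\end{Theorem}
\Proof
By Lemma~\ref{lma:ap} we may assume that $\cV$ has deductive interpolation. Let
$\varepsilon$ be $(*)$ with $z \wedge y$ substituted for $z$. By
Lemma~\ref{lma:entail}, $\Sigma_0 \models_{\cV} \varepsilon$, and the shared
variables are $p$, $q$, $w$ and $y$. The extension $\alg B$ of $\alg A$ given
by Lemma~\ref{lma:witness} belongs to $\cV$, and $\Sigma_0$ is satisfied there.
By Lemma~\ref{lma:transfer}, $\varepsilon$ is satisfied in $\alg C$.
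\Done

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|p{0.9\hsize}|}\hline
To refute deductive interpolation and amalgamation in every variety that
contains $\alg C$, find:\\
{\em(i)} a commutative subalgebra $\alg A$ of $\alg C$;\\
{\em(ii)} elements $p, q, w, y$ of $A$ with $p \vee q = 1$;\\
{\em(iii)} an element $z$ of $C$ with $w \le pz = zq < z \le y$.\\ \hline
\end{tabular}
\end{center}
\caption{Template for applying Theorem~\ref{thm:criterion}}\label{fig:template}
\end{figure}

The applications that follow use the template of Figure~\ref{fig:template}.

\subsection{Application: weakening and contraction}

Let $Q = \{m, p, q, 1\}$ be the four-element Boolean lattice, with
$p \wedge q = m$ and $p \vee q = 1$, and with meet as its product. We let $Q$
act on a two-element chain $s < z$, differently on the two sides. For $a \in Q$
put
\begin{equation}
as = sa = s, \qquad
az = \begin{cases} z & \mbox{if $a \ge q$}\\ s & \mbox{otherwise,}\end{cases}
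\qquad
za = \begin{cases} z & \mbox{if $a \ge p$}\\ s & \mbox{otherwise.}\end{cases}
\tag{$\dagger$}
\end{equation}
However it is bracketed, a product of $z$ with elements of $Q$ equals $z$ if
all the factors on its left are at least $q$ and all those on its right are at
least $p$. Otherwise it equals $s$. Note that $pz = zq = s$, while
$pz \vee qz = z = zp \vee zq$.

\begin{Example}\label{eg:seven}
Order $K = Q \cup \{s, z\}$ by $s < z < m < p, q < 1$. Complete $(\dagger)$ by
letting every product of two elements of $\{s,z\}$ be $s$:
\[
\begin{array}{c|cccccc}
\cdot & s & z & m & p & q & 1\\ \hline
s & s & s & s & s & s & s\\
z & s & s & s & z & s & z\\
m & s & s & m & m & m & m\\
p & s & s & m & p & m & p\\
q & s & z & m & m & q & q\\
1 & s & z & m & p & q & 1
\end{array}
\]
A triple product with two factors in $\{s,z\}$ equals $s$, so the product is
associative. It is monotone and distributes over $p \vee q$, the only join of
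incomparable elements, and $s$ is a zero. So $\alg K$ is an integral residuated
lattice. As $Q$ is an upward closed submonoid, it is the universe of a
subalgebra $\alg Q$.

Let $\alg I_7 = \alg 2 \oplus \alg K$. Its subalgebra
$\alg A = \alg 2 \oplus \alg Q$ is an idempotent hoop, and in particular is
commutative. The template applies with $w = 0$ and $y = 1$.
\end{Example}

The ordinal sum is needed here: it supplies an element $w$ below $s$ that can
be added to $Q$ without generating $z$. In this example we may take $\alg B$ to
be the square of the Heyting chain $0 < m < 1$, with $p = (1,m)$, $q = (m,1)$,
$b = (0,1)$ and $c = (1,0)$. By the proof of Lemma~\ref{lma:transfer}, the
entailment displayed in the introduction has no interpolant.

\begin{Example}\label{eg:eight}
Order $C_8 = Q \cup \{w, s, z, y\}$ by $w < m < p, q < 1 < s < z < y$. Keep the
product on $Q$ and the equations $(\dagger)$, let $w$ be a zero, and let every
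remaining product be $y$. A triple product with no factor $w$ equals $y$ if it
has a factor $y$ or two factors in $\{s,z\}$, so the product is associative. It
is again monotone and distributes over $p \vee q$. With $0 = w$ we obtain an
FL-algebra $\alg C_8$ satisfying $(\ax c)$ and $(\ax o)$.

The set $A = Q \cup \{w, y\}$ is a sublattice and a commutative submonoid. It
is also closed under residuals. Indeed, for $a, a' \in Q$ we have
$am \le a' < as$, so $a \ld a' \in Q$. Moreover $a \ld w = w$,
$w \ld t = t \ld y = y$ for every $t$, and $y \ld t = w$ for $t \ne y$. The
same holds for $/$. So the template applies.
\end{Example}

\begin{Theorem}\label{thm:finite}
No variety containing $\alg I_7$ or $\alg C_8$ has deductive interpolation or
amalgamation. In particular, both properties fail for residuated lattices, for
integral residuated lattices, and for the variety defined by any law
$x^k \le x^l$ with $k \ge 1$ and $l \ge 0$. They still fail if we add lattice
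distributivity, the constant $0$, or both.
\end{Theorem}
\Proof
The first claim follows from Theorem~\ref{thm:criterion} and the two examples.
Both algebras are distributive lattices. As $\alg I_7$ satisfies
$x^3 = x^2 \le x \le 1$, it satisfies $x^k \le x^l$ unless $k = 1 < l$. In that
case $\alg C_8$ satisfies the law.
\Done

\subsection{Application: lattice-ordered groups}

A lattice-ordered group $\alg G$ is an FL-algebra with $x \ld y = x^{-1}y$,
$y/x = yx^{-1}$ and $0 = 1$. Its {\em negative cone} $\alg G^-$ consists of the
elements $x \le 1$, with residuals $x^{-1}y \wedge 1$ and $yx^{-1} \wedge 1$.
For $w \le 1$, the interval $[w, 1]$ is an FL-algebra with product $xy \vee w$,
the residuals of $\alg G^-$, and $0 = w$. It is a pseudo MV-algebra, and so a
pseudo-hoop satisfying $(\ax o)$ and $(\ax{inv})$. It satisfies $(\ax{cyc})$ if
$w$ is central.

The groups in the next example are those of Scrimger \cite{Scrimger}. Groups of
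this kind are familiar from counterexamples to amalgamation within the class of
lattice-ordered groups, beginning with \cite{Pierce}.

\begin{Example}\label{eg:groups}
For $n \ge 2$, let $N$ be the free abelian group on $e_1, \ldots, e_n$, ordered
coordinatewise. Let $\alg G_n$ be its semidirect product with an infinite
cyclic group whose generator $g$ satisfies $ge_ig^{-1} = e_{i+1}$, with indices
taken modulo $n$. For $a, a' \in N$, put $ag^k \le a'g^l$ if $k < l$, or if
$k = l$ and $a \le a'$. This is a lattice-ordered group in which $g^n$ is
central. The elements $ag^k$ with $k$ divisible by $n$ form a commutative
subalgebra $\alg A$. Take
\[
p = e_1^{-1}, \qquad q = e_2^{-1}, \qquad w = g^{-n}, \qquad y = 1,
\qquad z = g^{-1}.
\]
Then $p \vee q = 1$ and $w < pz = zq < z < 1$, so the template applies. All
these elements lie in $\alg M_n = [w, 1]$. So the template also applies to
$\alg G_n^-$ and $\alg M_n$, with the subalgebras $A \cap G_n^-$ and
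$A \cap M_n$.
\end{Example}

\begin{Theorem}\label{thm:groups}
No variety containing $\alg G_n$, $\alg G_n^-$ or $\alg M_n$ for some $n \ge 2$
has deductive interpolation or amalgamation. In particular, deductive
interpolation fails for lattice-ordered groups, for cancellative and for
integral cancellative residuated lattices, and for pseudo MV-algebras, pseudo
BL-algebras and GBL-algebras.
\end{Theorem}
\Proof
Apply Theorem~\ref{thm:criterion} to Example~\ref{eg:groups}. The first of the
varieties listed contains $\alg G_2$, the next two contain $\alg G_2^-$ and the
last three contain $\alg M_2$.
\Done

\subsection{Application: the basic logics}

We can now complete the picture for the logics of
Section~\ref{sec:background}.

\begin{Theorem}\label{thm:basic}
Let $\alg L$ be $\FL_S$, $\InFL_S$ or $\CyFL_S$, where
$S \subseteq \{\ax e,\ax c,\ax i,\ax o\}$, and let $\cV$ be the corresponding
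variety. The following are equivalent: (i) $\alg L$ proves exchange; (ii) $\cV$
has amalgamation; (iii) $\alg L$ has deductive interpolation. In particular,
$\FL$ does not have deductive interpolation.
\end{Theorem}
\Proof
{\em(i)} $\Rightarrow$ {\em(ii)}: this is the known result recalled at the
start of Section~\ref{sec:method}.\\
{\em(ii)} $\Rightarrow$ {\em(iii)}: this is Lemma~\ref{lma:ap}.\\
{\em(iii)} $\Rightarrow$ {\em(i)}: suppose that $\cV$ is not commutative. Then
$\ax e \notin S$. Also $S$ does not contain both $\ax c$ and $\ax i$, since
these give $xy \le x \wedge y \le (x \wedge y)^2 \le yx$.\\
Case {\em(a)}: $\alg L = \FL_S$. Either $S \subseteq \{\ax i,\ax o\}$ and
$\alg I_7 \in \cV$, or $S \subseteq \{\ax c,\ax o\}$ and $\alg C_8 \in \cV$. By
Theorem~\ref{thm:finite}, {\em(iii)} fails.\\
Case {\em(b)}: $\alg L$ is $\InFL_S$ or $\CyFL_S$. Here $(\ax o)$ implies
$(\ax i)$, because it makes $0 \ld 0 = (0/1) \ld 0 = 1$ the greatest element.
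So $S \subseteq \{\ax i,\ax o\}$ or $S = \{\ax c\}$. In the first subcase
$\alg M_2 \in \cV$, and {\em(iii)} fails by Theorem~\ref{thm:groups}. In the
second, $\alg C_8^\sharp \in \cV$ by Lemma~\ref{lma:reflection}. By the same
lemma, the template applies to $\alg C_8^\sharp$ with the subalgebra
$\alg A^\sharp$ and the elements of Example~\ref{eg:eight}. So {\em(iii)} fails
again.
\Done

\subsection{Variation: semilinear varieties}

A variety is {\em semilinear} if its members are subdirect products of chains.
Such a variety satisfies the conclusion of Theorem~\ref{thm:criterion}, so it
needs another example. Fussner and Santschi \cite{FS} and Giustarini and
Ugolini \cite{GU} refuted amalgamation for the main semilinear varieties by
showing that certain chains have no totally ordered amalgam. This settles
interpolation for the commutative ones. The following obstruction of the same
kind has the form required by Lemma~\ref{lma:transfer}, and so does not depend
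on exchange.

\begin{Theorem}
No semilinear variety containing all finite commutative integral chains (with
$0$ least) has deductive interpolation.
\end{Theorem}
\Proof
In any chain $z \le b$ or $b \le z$. So, checking in each subdirect factor, we
find that a semilinear variety validates
\[
b^2 \le w,\quad a^2 \le ab \quad\models\quad
1 \le (z^2 \ld w) \vee (a^2 \ld az).
\]
Let $\alg B$ be the chain $0 < s < b < a < 1$ with $a^2 = ab = ba = s$. Let
$\alg C$ be the chain $0 < r < s < z < a < 1$ with $a^2 = s$ and
$az = za = z^2 = r$. In both, let every other product of two elements different
from $1$ be $0$. These products are monotone, and they are associative since
any product of three elements different from $1$ is $0$. In both chains
$a \ld 0 = s$ and $a \ld s = s \ld 0 = a$, so $\{0, s, a, 1\}$ is a common
subalgebra. With $w = 0$, the hypotheses hold in $\alg B$ and the conclusion
fails in $\alg C$. Now apply Lemma~\ref{lma:transfer}.
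\Done

\subsection{Variation: Beth definability}

A class $\cK$ has the {\em Beth property} if, whenever
$\Sigma(\bar x, b) \cup \Sigma(\bar x, c) \models_{\cK} b = c$, there is a term
$t(\bar x)$ with $\Sigma(\bar x, b) \models_{\cK} b = t(\bar x)$. With exchange
this follows from Craig interpolation \cite{KO}. Without exchange we can defeat
it by the device used in Lemma~\ref{lma:entail}, which is to insert a join at a
chosen place in a product.

\begin{Example}
The two-sided ideals of a unital ring form an FL-algebra under the product of
ideals, with the zero ideal as $0$. It satisfies $(\ax i)$ and $(\ax o)$. Take
the path algebra, over any field, of the quiver with vertices $e$ and $f$ and
arrows $\alpha = e\alpha f$ and $\beta = f\beta e$. Let $R$ be its quotient by
the relation $\alpha\beta = 0$, so that $R$ has basis
$e, f, \alpha, \beta, \beta\alpha$. Let $\alg J$ be the algebra of ideals of
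$R$, and put $b = ReR$ and $p = RfR$.

The ideals $b$ and $p$ are distinct, proper and idempotent, and $b \vee p = 1$.
As $eRf$ and $fRe$ are spanned by $\alpha$ and $\beta$, we have $bpb = 0$. A
non-zero ideal contains a non-zero element of $eRe$, $eRf$, $fRe$ or $fRf$, and
in each case it contains $\beta\alpha$. Since
$f\beta\alpha = \beta\alpha f = \beta\alpha$, it follows that
$p \ld 0 = 0/p = 0$. So $\{0, p, 1\}$ is the universe of a subalgebra
$\alg H$, which does not contain $b$.
\end{Example}

\begin{Theorem}
No variety containing $\alg J$ or $\alg J^\sharp$ has the Beth property. In
particular, it fails for $\FL_S$ with $S \subseteq \{\ax i, \ax o\}$, for
$\InFL$ and for $\CyFL$.
\end{Theorem}
\Proof
Let $\Sigma(p, w, b)$ consist of
\[
b \le 1, \qquad b \le b^2, \qquad 1 \le b \vee p, \qquad bpb \le w,
\qquad w \le b.
\]
If $\Sigma(p,w,b)$ and $\Sigma(p,w,c)$ hold in a residuated lattice, then
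\[
b \le b(c \vee p)b = bcb \vee bpb \le c \vee w = c,
\]
and by symmetry $b = c$. With the zero ideal as $w$, the elements of the
example satisfy $\Sigma$ in $\alg J$ and in $\alg J^\sharp$. But the value of
any term in $p$ and $w$ lies in $H$ or in $H^\sharp$ respectively, and so
differs from $b$.
\Done

The proof also shows that the inclusion of $\alg H$ in the subalgebra of
$\alg J$ generated by $H \cup \{b\}$ is a non-surjective epimorphism of
residuated lattices.

\section{Double Negation and Fragments}\label{sec:fragments}

Pocrims and hoops have no join in their signature, and it is natural to ask
whether their non-commutative versions escape our counterexamples. For
$L \subseteq \{\wedge, \vee\}$, let $\mathcal{R}_L$ be the class of residuated
monoids whose order admits the operations in $L$, with these added to the
signature. Let $\mathcal{I}_L$ be the class of its integral members. These
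quasivarieties model the corresponding fragments of $\FL$ and of $\FL$ with
weakening.

\subsection{One Lattice Connective}

The double negation translations of G\"odel and Gentzen express disjunction by
conjunction and negation. Arthan and Oliva \cite[Section~5]{AO} study such
translations by evaluating them in algebras, where they must agree with the
standard semantics whenever the algebra is involutive. We use such a translation with the
variable $w$ in the role of falsehood. We translate the entailment of
Lemma~\ref{lma:entail}, check that the translation is still valid, and refute
its conclusion in the involutive algebra $\alg M_2$.

Let $\Sigma_1$ consist of
\[
b \le 1, \qquad (b \ld w) \wedge (p \ld w) \le w, \qquad
(w/c) \wedge (w/q) \le w, \qquad bc \le w.
\]

\begin{Lemma}\label{lma:negative}
Suppose that $\Sigma_1$ holds in a residuated monoid with binary meets. For any
element $v$, put $u = (v \wedge 1) \ld w$ and
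$t = 1 \wedge (p \ld u) \wedge (u/q)$. Then $t \le w/(u \ld w)$.
\end{Lemma}
\Proof
Write $v_1 = v \wedge 1$. We have $v_1btc \le bc \le w$ and
$v_1btq \le v_1u \le w$. So $v_1bt \le (w/c) \wedge (w/q) \le w$, that is,
$bt \le u$. Also $pt \le u$. Multiplying both on the right by $u \ld w$, we get
$bt(u \ld w) \le w$ and $pt(u \ld w) \le w$. Hence
$t(u \ld w) \le (b \ld w) \wedge (p \ld w) \le w$.
\Done

\begin{Theorem}\label{thm:one}
If $L \ne \emptyset$, no subvariety of $\mathcal{R}_L$ containing $\alg M_2$
has deductive interpolation or amalgamation. In particular, pseudo-hoops have
neither property.
\end{Theorem}
\Proof
By Lemma~\ref{lma:ap} it is enough to refute interpolation. Take the
commutative subalgebra of $\alg M_2$ and the elements $p$, $q$, $w$ and $z$
from Example~\ref{eg:groups}. Let $\alg B$, $b$ and $c$ be given by
Lemma~\ref{lma:witness} with $y = 1$. The reduct of $\alg B$ lies in the given
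subvariety. In each case below we give a valid entailment, with shared
variables $p$, $q$ and $w$, whose hypotheses hold in $\alg B$ and whose
conclusion fails in $\alg M_2$. Lemma~\ref{lma:transfer} then completes the
proof.\\
Case {\em(i)}: $\wedge \in L$. Use the entailment of
Lemma~\ref{lma:negative}. In $\alg B$ we have
$(b \ld w) \wedge (p \ld w) = (b \vee p) \ld w \le w$, and similarly for $c$
and $q$, so $\Sigma_1$ holds. In $\alg M_2$, where $w = 0$, take $v = w/pz$. By
$(\ax{inv})$ we have $u = pz = zq$ and $w/(u \ld w) = u$. Hence
$w/(u \ld w) < z \le t$.\\
Case {\em(ii)}: $L = \{\vee\}$. Use the entailment of Lemma~\ref{lma:entail},
substituting $1$ for $y$ and the term $(1/z)z$ for $z$. This term is always at
most $1$, and in the integral algebra $\alg M_2$ it equals $z$.
\Done

\subsection{No Lattice Connectives}

We now amalgamate residuated monoids. The amalgam is an algebra of closed sets
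of words, as in the residuated frames of Galatos and Jipsen \cite{GJ}. The work
lies in showing that the products and residuals of the given algebras are
preserved.

Let $\alg B_1$ and $\alg B_2$ be residuated monoids with a common subalgebra
$\alg A$, where $B_1 \cap B_2 = A$. Greek letters denote words over the
alphabet $X = B_1 \cup B_2$. We write $\wrd{x}$ for a word of one letter and
$\wrd{}$ for the empty word. Let $\der$ be the least relation between words and
letters that is closed under the following rules:
\begin{description}
\item[(R0)] $\wrd{x} \der x$.
\item[(R1)] If $b_1, \ldots, b_n, d \in B_k$, where $n \ge 0$, if
$b_1 \cdots b_n \le d$ in $\alg B_k$, and if $\alpha_l \der b_l$ for each $l$,
then $\alpha_1 \cdots \alpha_n \der d$.
\end{description}

\begin{Lemma}\label{lma:cut}
(i) If $\alpha \der x$ and $\gamma\wrd{x}\delta \der d$, then
$\gamma\alpha\delta \der d$.
(ii) If $\wrd{} \der d$, then $1 \le d$.
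(iii) $\gamma\delta \der d$ iff $\gamma\wrd{1}\delta \der d$.
\end{Lemma}
\Proof
Parts {\em(i)} and {\em(ii)} are immediate inductions on the derivation with
right-hand side $d$. In {\em(iii)}, the right-to-left direction follows from
{\em(i)}, as $\wrd{} \der 1$. For the converse, use {\em(ii)} if $\gamma\delta$
is empty. Otherwise the inserted letter has a neighbour $x$, and we apply
{\em(i)} to $\wrd{x}\wrd{1} \der x$ or $\wrd{1}\wrd{x} \der x$.
\Done

By part {\em(ii)}, premises of (R1) whose word is empty can always be omitted.
The next lemma says that a letter at the end of a word can be divided off,
however deeply it is nested in the derivation.

\begin{Lemma}\label{lma:peel}
Let $\{i, j\} = \{1, 2\}$, let $x \in B_i$ and let $\wrd{x}\alpha \der d$.
\begin{enumerate}
\item[(a)] If $d \in B_i$, then $\alpha \der x \ld d$.
\item[(b)] If $d \in B_j$, then there are $a \in A$ and a factorisation
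$\alpha = \alpha'\alpha''$ with $\alpha' \der x \ld a$ and
$\alpha'' \der a \ld d$.
\end{enumerate}
The mirror images of these statements hold when $\alpha\wrd{x} \der d$.
\end{Lemma}
\Proof
If $d \in A$, the two conclusions are equivalent. Indeed, {\em(a)} gives
{\em(b)} with $a = d$ and $\alpha''$ empty. Conversely {\em(b)} gives {\em(a)}
by (R1), as $a \ld d \in A$ and $(x \ld a)(a \ld d) \le x \ld d$ in $\alg B_i$.
So it is enough to prove one conclusion whose hypothesis holds. We use
induction on the derivation.

For (R0), we have $\wrd{} \der x \ld x$, since $1 \le x \ld x$. For (R1),
applied in $\alg B_k$, omit the premises with empty words. The first premise is
then $\wrd{x}\beta \der b_1$. Put $\rho = \alpha_2 \cdots \alpha_n$, so that
$\alpha = \beta\rho$ and, by (R1), $\rho \der b_1 \ld d$.\\
Case {\em(i)}: $k = i$. By the inductive hypothesis $\beta \der x \ld b_1$. So
$\beta\rho \der x \ld d$, which is {\em(a)}.\\
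Case {\em(ii)}: $k = j$. By the inductive hypothesis $\beta = \beta'\beta''$,
with $\beta' \der x \ld a$ and $\beta'' \der a \ld b_1$ for some $a \in A$. So
$\beta''\rho \der a \ld d$, which gives {\em(b)}.
\Done

\begin{Lemma}\label{lma:product}
If $x, y \in B_i$, then $\gamma\wrd{x}\wrd{y}\delta \der d$ iff
$\gamma\wrd{xy}\delta \der d$.
\end{Lemma}
\Proof
The right-to-left direction follows from Lemma~\ref{lma:cut}{\em(i)}. For the
converse we use induction on the derivation. It ends with (R1) in some
$\alg B_k$, and we omit the premises with empty words. If the two letters lie
in the same premise, the inductive hypothesis applies. Otherwise two
consecutive premises have the form $\sigma\wrd{x} \der b$ and
$\wrd{y}\tau \der c$. It suffices to show that $\sigma\wrd{xy}\tau \der bc$,
since this can replace them both.\\
Case {\em(i)}: $k = i$. By Lemma~\ref{lma:peel}, $\sigma \der b/x$ and
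$\tau \der y \ld c$. Apply (R1) to $(b/x)(xy)(y \ld c) \le bc$.\\
Case {\em(ii)}: $k \ne i$. By Lemma~\ref{lma:peel}, there are $a, a' \in A$ and
factorisations $\sigma = \sigma_1\sigma_2$ and $\tau = \tau_1\tau_2$ with
\[
\sigma_1 \der b/a, \qquad \sigma_2 \der a/x, \qquad
\tau_1 \der y \ld a', \qquad \tau_2 \der a' \ld c.
\]
By (R1) in $\alg B_i$, we have $\sigma_2\wrd{xy}\tau_1 \der aa'$. As
$aa' \in A$, we may now apply (R1) in $\alg B_k$ to
$(b/a)(aa')(a' \ld c) \le bc$.
\Done

\begin{Theorem}\label{thm:fragments}
Let $\cK$ be $\mathcal{R}_L$ or $\mathcal{I}_L$. The following are equivalent:
(i) $L = \emptyset$; (ii) $\cK$ has amalgamation; (iii) $\cK$ has deductive
interpolation.
\end{Theorem}
\Proof
{\em(ii)} $\Rightarrow$ {\em(iii)} is Lemma~\ref{lma:ap}, and {\em(iii)}
$\Rightarrow$ {\em(i)} follows from Theorem~\ref{thm:one}. For {\em(i)}
$\Rightarrow$ {\em(ii)}, we must amalgamate $\alg B_1$ and $\alg B_2$ as above.

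Call a set of words {\em basic} if it has the form
$\{\alpha \mid \gamma\alpha\delta \der d\}$, and {\em closed} if it is an
intersection of basic sets. Write $\overline{U}$ for the least closed set
containing $U$. If $V$ is closed and $U$ is arbitrary, then the sets
\[
U \ld V = \{\alpha \mid U\alpha \subseteq V\}, \qquad
V/U = \{\alpha \mid \alpha U \subseteq V\}
\]
are closed. It follows that
$\overline{U}\;\overline{V} \subseteq \overline{UV}$ for all $U$ and $V$. So
the closed sets, ordered by inclusion, form a residuated monoid $\alg D$ with
these residuals, the product $U \cdot V = \overline{UV}$ and the unit
$\overline{\{\wrd{}\}}$.

For $x \in X$, put $h(x) = \{\alpha \mid \alpha \der x\}$. By
Lemma~\ref{lma:cut}{\em(i)}, $h(x) = \overline{\{\wrd{x}\}}$. We check that $h$
restricts to an embedding of each $\alg B_i$. Let $x, y \in B_i$.\\
{\em Unit}: by Lemma~\ref{lma:cut}{\em(iii)}, $\wrd{}$ and $\wrd{1}$ lie in the
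same basic sets, so $h(1)$ is the unit.\\
{\em Product}: $h(x) \cdot h(y) = \overline{\{\wrd{x}\wrd{y}\}} = h(xy)$ by
Lemma~\ref{lma:product}.\\
{\em Residuals}: by Lemma~\ref{lma:cut}{\em(i)},
$h(x) \ld h(y) = \{\alpha \mid \wrd{x}\alpha \der y\}$. This set is contained
in $h(x \ld y)$ by Lemma~\ref{lma:peel}, and contains it by (R1). The argument
for $/$ is symmetric.\\
{\em Order}: if $x \le y$, then $h(x) \subseteq h(y)$ by (R1). Conversely, if
$h(x) \subseteq h(y)$, then $\wrd{x} \der y$. So $\wrd{} \der x \ld y$ by
Lemma~\ref{lma:peel}, and $x \le y$ by Lemma~\ref{lma:cut}{\em(ii)}.

The two embeddings agree on $A$. Finally, if $\alg B_1$ and $\alg B_2$ are
integral, then $\alpha \der 1$ for every word $\alpha$, so $\alg D$ is
integral.
\Done

\section{Concluding Remarks}

The indirect method of \cite{AO} rests on the fact that an algebra satisfies
every identity that holds in its subdirectly irreducible quotients. Deductive
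interpolation demands more: passing to the product of those quotients must
impose no new law on an element adjoined from outside. Without exchange, such
an element can belong to one case when multiplied on the left and to the other
case when multiplied on the right, as $z$ does in $(\dagger)$. Once the two
cases are separated by $b$ and $c$, this is no longer possible.

Theorem~\ref{thm:basic} does not extend to all axiomatic extensions of $\FL$.
Fussner, Metcalfe and Santschi \cite{FMS} found continuum many non-commutative
varieties with amalgamation. Their varieties are semilinear and idempotent. Our
examples do not decide deductive interpolation for the variety of all
idempotent residuated lattices, or for the variety generated by the totally
ordered groups. Nor do they decide the Beth property for $\FL$ with
contraction.

\begin{thebibliography}{99}

\bibitem{AO} R.~Arthan and P.~Oliva.
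On pocrims and hoops. arXiv preprint, April 2014.

\bibitem{BF} W.~J. Blok and I.~M.~A. Ferreirim.
On the structure of hoops.
{\em Algebra Universalis}, 43:233--257, 2000.

\bibitem{FMS} W.~Fussner, G.~Metcalfe and S.~Santschi.
Interpolation and the exchange rule. arXiv preprint.

\bibitem{FS} W.~Fussner and S.~Santschi.
Amalgamation in semilinear residuated lattices. arXiv preprint.

\bibitem{GJ} N.~Galatos and P.~Jipsen.
Residuated frames with applications to decidability.
{\em Trans. Amer. Math. Soc.}, 365:1219--1249, 2013.

\bibitem{GJKO} N.~Galatos, P.~Jipsen, T.~Kowalski and H.~Ono.
{\em Residuated Lattices: An Algebraic Glimpse at Substructural Logics}.
Elsevier, 2007.

\bibitem{GO} N.~Galatos and H.~Ono.
Algebraization, parametrized local deduction theorem and interpolation for
substructural logics over FL.
{\em Studia Logica}, 83:279--308, 2006.

\bibitem{GR} N.~Galatos and J.~G. Raftery.
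Adding involution to residuated structures.
{\em Studia Logica}, 77:181--207, 2004.

\bibitem{GU} V.~Giustarini and S.~Ugolini.
Blockwise gluings and amalgamation failures in integral residuated lattices.
arXiv preprint.

\bibitem{JS} P.~Jipsen and S.~Santschi.
Residuated lattices do not have the amalgamation property. Preprint.

\bibitem{KO} H.~Kihara and H.~Ono.
Interpolation properties, Beth definability properties and amalgamation
properties for substructural logics.
{\em J. Logic Comput.}, 20:823--875, 2010.

\bibitem{MMT} G.~Metcalfe, F.~Montagna and C.~Tsinakis.
Amalgamation and interpolation in ordered algebras.
{\em J. Algebra}, 402:21--82, 2014.

\bibitem{MPT} G.~Metcalfe, F.~Paoli and C.~Tsinakis.
{\em Residuated Structures in Algebra and Logic}.
American Mathematical Society, 2023.

\bibitem{OK} H.~Ono and Y.~Komori.
Logics without the contraction rule.
{\em J. Symbolic Logic}, 50:169--201, 1985.

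\bibitem{Pierce} K.~R. Pierce.
Amalgamations of lattice ordered groups.
{\em Trans. Amer. Math. Soc.}, 172:249--260, 1972.

\bibitem{Pigozzi} D.~Pigozzi.
Amalgamation, congruence-extension, and interpolation properties in algebras.
{\em Algebra Universalis}, 1:269--349, 1971/72.

\bibitem{Scrimger} E.~B. Scrimger.
A large class of small varieties of lattice-ordered groups.
{\em Proc. Amer. Math. Soc.}, 51:301--306, 1975.

\end{thebibliography}

\end{document}
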